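# Sharp box approximations and volume estimates for hereditary bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falgas-Ravry, Hancock, Strömberg and Uzzell approximated hereditary bodies in $[0,1]^m$ by $\exp(o(m))$ boxes and estimated their volumes up to a factor $\exp(o(m))$. We prove sharp quantitative versions in terms of a codegree parameter $\tau$. For arbitrary measurable constraints, $\exp(O(\sqrt{L\tau}\,m))$ boxes cover all but volume $\exp(-Lm)$. This is optimal, and the exceptional set cannot in general be made null. We prove their volume formula under a weaker hypothesis and answer their question on almost homogeneous sequences. For convex bodies we obtain the optimal error term $O(\tau\log(1/\tau)m)$. For every hereditary polytope of weighted graphs or hypergraphs defined by finitely many rules and containing a fixed cube, we determine the exponent of the second-order term of the log-volume.

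## 1. Introduction

### 1.1 Setting and previous results

Let $V$ be a set of size $m$. A *box* is a product $c=\prod_{v\in V}c_v$ of measurable subsets of $[0,1]$. It is *simple* if each $c_v$ is a finite union of intervals. A subscript $e\subseteq V$ denotes projection to the coordinates in $e$.

We recall the framework of [FHSU]. An *ssee* is a sequence of finite sets $V_n$ with, for $N\le n$, a family of injections $\phi:V_N\to V_n$ called embeddings. Let $M_{N,n}$ be their number.

- The ssee is *good* if $|V_n|\to\infty$ and, for each $N$ with $|V_N|>1$, we have $M_{N,n}/|V_n|\to\infty$ and only $o(M_{N,n}^2/|V_n|)$ pairs of embeddings have distinct images sharing at least two points.
- It is *homogeneous* if, for all $N\le n$, every point of $V_n$ lies in the image of the same positive number of embeddings.
- A *hereditary property* is a sequence of measurable sets $P_n\subseteq[0,1]^{V_n}$ such that $x\in P_n$ implies $x\circ\phi\in P_N$ for every embedding $\phi$.

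Write $c_\phi=\prod_{i\in V_N}c_{\phi(i)}$ and
$$\pi_n=\frac1{|V_n|}\inf\{-\log\operatorname{vol}c:\ c\text{ a box},\ \operatorname{vol}(c\setminus P_n)=0\}.$$

The two main statements of [FHSU] are as follows.

**Approximation** (Theorem 1.12). For a good ssee, fixed $N,\varepsilon$ and large $n$, the body $P_n$ is covered up to a null set by at most $\exp(\varepsilon|V_n|)$ simple boxes, each satisfying $\mathbb E_\phi\operatorname{vol}(c_\phi\setminus P_N)<\varepsilon$.

**Volume** (Theorem 1.16). For a good homogeneous ssee, $\pi_n$ and $-|V_n|^{-1}\log\operatorname{vol}P_n$ have a common limit in $[0,\infty]$.

Their proof approximates the complement of $P_N$ from inside by simple boxes. This is possible when $P_N$ is closed, but not for every measurable set. Theorem 3 below shows that the approximation statement is false in that generality.

When the constraints are unions of cells of a $1/M$-grid, the container theorems [BMS, ST, CS] give quantitative bounds. In the notation below, they give $\exp(O(\tau\log(M/\tau)m))$ boxes, which is not uniform in $M$.

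A sharp volume estimate is known for the polytope of metrics on $n$ points with diameter at most $1$. Kozma, Meyerovitch, Peled and Samotij [KMPS] showed that its log-volume is $-\binom n2\log2+\Theta(n^{3/2})$. I know of no comparable result for general hereditary polytopes.

### 1.2 New results

An *$r$-weight* is a nonnegative function $\nu$ on the $r$-subsets of $V$ with total mass at most $1$. Put $\deg(S)=\sum_{e\supseteq S}\nu(e)$. For $\kappa\ge1$ and $0<\tau\le1$, call $\nu$ *$(\kappa,\tau)$-spread* if
$$\deg(S)\le\kappa\tau^{|S|-1}/m\qquad\text{for all nonempty }S\subseteq V.$$
For example, the uniform weight on copies of $K_N$ in $K_n$, with $V=E(K_n)$ and $N\ge3$, has $\kappa=O(1)$ and $\tau=n^{-2/(N+1)}$. The symbol $C_r$ denotes constants depending only on $r$.

**Theorem 1.** Let $\nu$ be a $(\kappa,\tau)$-spread $r$-weight with $\tau\ge1/m$. Let $F_e\subseteq[0,1]^e$ be measurable sets, and let $P=\{x:x_e\notin F_e\text{ for all }e\}$. For $0<\varepsilon\le1/2$ and $L\ge1$ there is a family $\mathcal C$ of simple boxes such that

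1. $\operatorname{vol}(P\setminus\bigcup\mathcal C)\le\exp(-Lm)$;
2. $\sum_e\nu(e)\operatorname{vol}(c_e\cap F_e)\le\varepsilon$ for every $c\in\mathcal C$;
3. $|\mathcal C|\le\exp\big(C_r\,\varepsilon^{-1}\log(1/\varepsilon)\sqrt{\kappa L\tau}\;m\big)$.

The bound does not depend on the sets $F_e$. For weighted graphs it replaces $\exp(o(n^2))$ by $\exp(O(n^{2-1/(N+1)}))$.

**Corollary 2.** Fix a good ssee and $N,\varepsilon,L$. There is an $n_0$ such that, for every $n\ge n_0$ and every hereditary property, all but volume $\exp(-L|V_n|)$ of $P_n$ is covered by at most $\exp(\varepsilon|V_n|)$ simple boxes with $\mathbb E_\phi\operatorname{vol}(c_\phi\setminus P_N)<\varepsilon$.

Both the exceptional set and the square root are necessary.

**Theorem 3.** Take $V_n=[n]$ with all injections, a good homogeneous ssee. There are a hereditary property and a constant $c_0>0$ such that the following hold for large $n$.

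(a) Covering $P_n$ up to a null set by measurable boxes with $\mathbb E_\phi\operatorname{vol}(c_\phi\setminus P_2)\le1/200$ requires at least $2^n$ boxes.

(b) Let $P=(P_n)^t$, $m=tn$, $\tau=1/n$ and $1\le L\le n$. Let $\nu$ be uniform on the pairs inside the $t$ blocks, so that $\nu$ is $(4,\tau)$-spread. For these pairs let $F_e$ be the complement of $P_2$. Every family of measurable boxes satisfying conclusions 1 and 2 of Theorem 1 with $\varepsilon=1/400$ has at least $\exp(c_0\sqrt{L\tau}\,m)$ members.

Call an ssee *packable* if $|V_n|\to\infty$ and the following holds for each sufficiently large $N$, with $r=|V_N|$. As $n\to\infty$, there are $(r,o(1))$-spread $r$-weights on $V_n$ of mass $1-o(1)$, supported on images of embeddings of $V_N$.

**Theorem 4.** For every hereditary property of a packable ssee, $\pi_n$ and $-|V_n|^{-1}\log\operatorname{vol}P_n$ have a common limit in $[0,\infty]$. Every good homogeneous ssee is packable. So is $V_n=[n]$ with embeddings onto arithmetic progressions.

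Section 5.4 of [FHSU] asks whether the volume formula extends to *almost homogeneous* ssees, in which all degrees are within fixed constant factors of the average. Progressions are the motivating example there. Theorem 4 settles that example, and in Section 5 we show that the general answer is no.

**Theorem 5.** Let $P\subseteq[0,1]^V$ be a convex body. Let $\nu$ be a $(\kappa,\tau)$-spread $r$-weight with $\deg(v)=r/m$ for every $v$. Let $0<\beta\le1$, and suppose that no projection $P_e$ with $\nu(e)>0$ contains a box of volume greater than $\beta^r$. Then
$$\operatorname{vol}P\le\beta^m\exp\big(C_r\,\kappa^2\log^2(3/\beta)\cdot\tau\log(2/\tau)\,m\big).$$
The order $\tau\log(2/\tau)m$ is best possible for every $r\ge2$.

For convex hereditary bodies on a homogeneous ssee one may take $\beta=\exp(-\pi_N)$.

For polytopes we can say more. Fix $k\ge2$. A *rule* is an inequality $\sum_{f\in F}w_fx_f\le z$, where $F$ is a nonempty $k$-uniform hypergraph and all $w_f\ne0$. Given finitely many rules, let $P_n\subseteq[0,1]^{\binom{[n]}k}$ consist of the points that satisfy each rule under every injection $V(F)\to[n]$. Put
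$$\alpha(F)=\min_{F'\subseteq F,\ |F'|\ge2}\frac{|V(F')|-k}{|F'|-1},$$
with $\alpha(F)=\infty$ if $F$ has one edge.

An interval $[a,b]\subseteq[0,1]$ *obeys* a rule if $w^+b-w^-a\le z$, where $w^\pm=\sum_f\max(\pm w_f,0)$. Let $\ell(t)$ be the greatest length of an interval obeying all rules with $\alpha(F)\ge t$. Assume that $\ell:=\ell(0)>0$, and set
$$\alpha=\max\{t\in(0,\infty]:\ell(t)=\ell\}.$$
Thus $\ell$ and $\alpha$ are computed by linear programs in two variables. For large $n$ the largest box in $P_n$ has volume $\ell^{\binom nk}$, as one sees by taking the Minkowski average of a box over all permutations of $[n]$.

**Theorem 6.** Let $R_n=\log\operatorname{vol}P_n-\binom nk\log\ell$.

- If $\alpha<1$, then $R_n=\Theta(n^{k-\alpha})$.
- If $1\le\alpha<\infty$, then $R_n=\Omega(n^{k-\alpha})$ and $R_n=O(n^{k-\alpha}\log n)$.
- If $\alpha=\infty$, then $R_n=0$ for large $n$.

For example, consider the edge weightings of $K_n$ in which every $s$-set of vertices spans weight at most $z$, where $s\ge3$ and $0<z<\binom s2$. Corollary 3.7 of [FHSU] has error $o(n^2)$, while Theorem 6 gives
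$$\log\operatorname{vol}P_n=\binom n2\log\frac z{\binom s2}+\Theta\big(n^{2-2/(s+1)}\big).$$

The triangle inequality alone gives the theorem of [KMPS]. Adding the rule $x_{12}+x_{13}+x_{23}\le2$ gives the classical polytope $\mathrm{Met}_n$, whose log-volume is therefore $-\binom n2\log3+\Theta(n^{3/2})$. Its leading constant was recently placed in $[0.7027,\log3]$ in [ADD], although the value $\log 3$ can also be deduced from [FHSU].

### 1.3 Method and credit

No container theorem is used. All the upper bounds come from Lemma 7.

Conditioning on a few coordinates to obtain approximate independence is a known idea; see [KMPS, KS]. Containers defined by conditional probabilities appear in [CS], and random fingerprints in [N]. Section 6 follows the outline of [KMPS]: compare entropy with an inscribed box, then solve a difference inequality. The random-order chain rule is due to Radhakrishnan [R]. The new ingredients are the coupling in Lemma 7, the covering argument in Section 3, and the summation over quantile scales in Proposition 9.

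Besides basic facts on entropy, we use Prékopa's theorem (marginals of log-concave densities are log-concave) and Harris's inequality (decreasing events in a product space are positively correlated).

## 2. A pinning lemma

A *$q$-random* set contains each element independently with probability $q$. For a signed measure $\eta$, let $\|\eta_+\|$ be the mass of its positive part. Put $\gamma=r2^{r-1}$.

**Lemma 7.** Let $\Omega$ be finite or $[0,1]$, and let $\nu$ be a $(\kappa,\tau)$-spread $r$-weight. Let $F_e\subseteq\Omega^e$ be Borel sets, and let $X\in\Omega^V$ be random with $X_e\notin F_e$ almost surely for every $e$. Let $\lambda_v$ be measures on $\Omega$ of mass at most $1$, and put $\lambda_e=\bigotimes_{v\in e}\lambda_v$.

Suppose that $s,q\in(0,1]$ and $sq\ge\tau$. Let $T\subseteq V$ be $q$-random and independent of $X$. Let $\mu'_v$ be the conditional law of $X_v$ given any $\sigma$-field containing $\sigma(T,X_{T\setminus v})$. Then
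$$s\sum_e\nu(e)\lambda_e(F_e)\le\frac{\gamma\kappa}m\sum_v\mathbb E\|(s\lambda_v-\mu'_v)_+\|.$$

*Proof.* Put $\theta=sq$ and $\rho=\sum_e\nu(e)\lambda_e(F_e)$. Order $V$. Let $Y_v=X_v$ for $v\in T$, and let $Y_v=*$ otherwise. Let $\eta_v$ be the law of $X_v$ given $Y_{<v}$. Given $Y_{<v}$, the variable $Y_v$ has law $q\eta_v+(1-q)\delta_*$.

Using $Y_{\le v}$ and fresh randomness, construct $Z_v$ so that, given $Y_{<v}$, it is maximally coupled with $Y_v$ and has law
$$\theta\lambda_v+(1-\theta\lambda_v(\Omega))\delta_*.$$
This is also its law given $(Y_{<v},Z_{<v})$. Hence the $Z_v$ are independent.

Let $J=\{v:Z_v\notin\{*,Y_v\}\}$. By maximality of the couplings and then Jensen's inequality,
$$\mathbb E|J|=q\sum_v\mathbb E\|(s\lambda_v-\eta_v)_+\|\le q\sum_v\mathbb E\|(s\lambda_v-\mu'_v)_+\|.\tag{1}$$

Let $I_e$ be the indicator of $Z_e\in F_e$, which in particular requires that $Z_e$ has no entry $*$. Put $d_v=\sum_{e\ni v}\nu(e)I_e$. If $I_e=1$, then $e$ meets $J$, since otherwise $Z_e=X_e$. Thus $\sum_e\nu(e)I_e\le\sum_{v\in J}d_v$. Taking expectations and applying Cauchy–Schwarz gives
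$$(\theta^r\rho)^2\le\mathbb E|J|\cdot\mathbb E\sum_vd_v^2.$$
By independence, $\mathbb EI_eI_{e'}\le\theta^{|e\cup e'|}\lambda_e(F_e)$. Since $\theta\ge\tau$,
$$\mathbb E\sum_vd_v^2\le\sum_e\nu(e)\lambda_e(F_e)\sum_{\emptyset\ne S\subseteq e}|S|\deg(S)\,\theta^{2r-|S|}\le\frac{\gamma\kappa}m\theta^{2r-1}\rho.$$
Therefore $\theta\rho\le\gamma\kappa\,\mathbb E|J|/m$. Now apply (1). ∎

## 3. Approximation by boxes

### Proof of Theorem 1

Put
$$s=\frac{\sqrt{\kappa L\tau}}\varepsilon,\qquad q=\frac\tau s,\qquad b=\Big\lceil\frac{16\gamma\kappa}\varepsilon\Big\rceil,\qquad w=\frac\varepsilon{16r},\qquad\delta=\Big\lceil\frac{4r}\varepsilon\Big\rceil^{-1}.$$
Then
$$bq/w\le C_rs/L,\qquad sm\ge\sqrt{Lm}\ge1.\tag{2}$$
If $s$ exceeds a small constant depending on $r$, the $\delta^{-m}$ grid cubes of side $\delta$ satisfy the theorem. We may therefore assume that $s\le1$ and $bq\le w$.

**Step 1: discretisation.** Choose a large multiple $M$ of $1/\delta$. Replace each $F_e$ by a union of cells of the $1/M$-grid, with symmetric difference of measure at most $m^{-r}\min(\varepsilon/4,\exp(-Lm)/2)$. It suffices to treat the new sets, with $\exp(-2Lm)$ in conclusion 1 and $3\varepsilon/4$ in conclusion 2.

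We thus work in $[M]^V$. Write $\lambda$ for uniform probability measures, and put $\rho(c)=\sum_e\nu(e)\lambda(c_e\cap F_e)$.

*Claim.* If $Q\subseteq P$ and $\lambda(Q)\ge\exp(-2Lm)$, then some box $c$ with $\rho(c)\le3\varepsilon/4$ covers a proportion at least $\exp(-B)$ of $Q$, where $B=C_rsm\log(1/\varepsilon)$.

Apply the claim repeatedly to the uncovered part of $P$. This stops after at most $2Lm\exp(B)+1$ steps, which proves the theorem by (2). To prove the claim, let $X$ be uniform on $Q$.

**Step 2: a random box.** Let $T_1,\dots,T_b$ be independent $q$-random sets, independent of $X$. Let $\mathcal F_i$ be generated by $(T_j,X_{T_j})_{j\le i}$, and let $\mu_v^i$ be the law of $X_v$ given $\mathcal F_i$. Define boxes $A^i$ by
$$A_v^0=[M],\qquad A_v^i=\{a\in A_v^{i-1}:\mu_v^i(a)\ge s/M\}.$$
Apply Lemma 7 conditionally on $\mathcal F_{i-1}$, taking $\lambda_v$ to be the restriction of $\lambda$ to $A_v^{i-1}$. Since $\|(s\lambda_v-\mu_v^i)_+\|\le s\lambda(A_v^{i-1}\setminus A_v^i)$, we get
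$$\mathbb E\rho(A^b)\le\mathbb E\rho(A^{i-1})\le\frac{\gamma\kappa}m\sum_v\mathbb E\lambda(A_v^{i-1}\setminus A_v^i).$$
Summing over $i$ gives $\mathbb E\rho(A^b)\le\gamma\kappa/b\le\varepsilon/16$.

The event that $a$ is removed at step $i$ belongs to $\mathcal F_i$, and on it $\mu_v^i(a)<s/M$. Summing over $i$ and $a$ gives $\mathbb P(X_v\notin A_v^b)\le s$.

The set $T=\bigcup T_i$ is $p$-random for some $p\le bq\le w$. Add further vertices independently to obtain a $w$-random set $W\supseteq T$, and put $U=V\setminus W$. Let $A_v=A_v^b$ for $v\in U$, and let $A_v=[M]$ for $v\in W$. Then $\mathbb E\rho(A)\le\varepsilon/16+rw=\varepsilon/8$. By Markov's inequality, the event
$$\mathcal E=\big\{\rho(A)\le\varepsilon/2\ \text{ and }\ |\{v\in U:X_v\notin A_v\}|\le4sm\big\}$$
has probability at least $1/2$.

**Step 3: a fixed box.** Let $R=(T_1,\dots,T_b,W)$. The box $A$ is determined by $(R,X_T)$. We bound the mutual information $I=I(X_T;X_U\mid R)$.

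For fixed $T\subseteq W$, the chain rule gives
$$|T|\log M-H(X_T\mid X_U)\le\sum_{v\in T}\big(\log M-H(X_v\mid X_U,X_{\{u\in W:u<v\}})\big).$$
The same sum over all $v\in W$ equals
$$|W|\log M-H(X_W\mid X_U)\le m\log M-H(X)\le2Lm.$$
Given $W$, the set $T$ is a $(p/w)$-random subset of $W$. Hence $I\le2Lmp/w\le C_rsm$, by (2).

Let $p'$ be the probability of $\mathcal E$ when $X_U$ is replaced by $X'_U$, where $X'$ is an independent copy of $X$. Data processing for relative entropy gives $I\ge\frac12\log(1/p')-\log2$, so $p'\ge\exp(-2I)/4$.

Fix a suitable value of $(R,X_T)$. We obtain a box $A$ with $\rho(A)\le\varepsilon/2$ such that a proportion at least $\exp(-2I)/4$ of the points of $Q$ have at most $4sm$ coordinates outside the sides of $A$.

Finally, split $[M]$ into $1/\delta$ equal parts, and add an independent uniformly random part to each $A_v$. This increases $\rho$ by at most $r\delta\le\varepsilon/4$. Each of the points just described is covered with probability at least $\delta^{4sm}$. Some choice of parts therefore proves the claim. ∎

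### Proof of Corollary 2

We may assume that $\varepsilon\le1$ and $L\ge1$. Put $m=|V_n|$ and $r=|V_N|$. Let $\nu$ be the law of the image of a uniform embedding, and let
$$F_e=\{y\in[0,1]^e:y\circ\phi\notin P_N\text{ for some embedding }\phi\text{ with image }e\}.\tag{3}$$
At most $r!$ embeddings share an image. Goodness therefore gives $\sum_{|S|=2}\deg(S)^2\le\zeta^2/m$ for some positive $\zeta=\zeta_n\to0$.

Delete all edges containing a pair $S$ with $\deg(S)>\zeta/m$. Their total weight is at most $(m/\zeta)\sum_{|S|=2}\deg(S)^2\le\zeta$. Also delete all edges containing a *heavy* vertex, meaning one with $\deg(v)>\kappa/m$. There are at most $rm/\kappa$ heavy vertices. The remaining weight is $(\kappa,\tau)$-spread with $\tau=\max(\zeta^{1/r},1/m)=o(1)$.

Apply Theorem 1 to this weight with $\varepsilon/4$. Cut each resulting box along every heavy coordinate into $\lceil4/\varepsilon\rceil$ pieces of measure at most $\varepsilon/4$. The edges with a heavy vertex now contribute at most $\varepsilon/4$, so each box satisfies
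$$\mathbb E_\phi\operatorname{vol}(c_\phi\setminus P_N)\le\varepsilon/2+\zeta.$$
There are at most $\exp(o(m))\lceil4/\varepsilon\rceil^{rm/\kappa}$ boxes. Choose $\kappa$ large in terms of $r$ and $\varepsilon$. None of these estimates depends on the property. ∎

## 4. Proof of Theorem 3

Give $J=(1/2,1]$ normalised Lebesgue measure. Using mixed-radix digits, choose independent random variables $\xi_1,\xi_2,\dots$ on $J$, with $\xi_i$ uniform on $[q_i]$ and $q_i=100i^2$.

Call $x,y\in[0,1]$ *compatible* if one of them is at most $1/2$, or if $\xi_i(x)=\xi_i(y)$ for some $i$. Let $P_n$ be the set of vectors with pairwise compatible coordinates. This property is hereditary. The compatible pairs have normalised measure at most $\sum_i1/q_i<1/60$ in $J^2$.

Let $n\ge40$, and let $c$ be a box with $\mathbb E_\phi\operatorname{vol}(c_\phi\setminus P_2)\le1/200$. Let $a_v$ be the normalised measure of $c_v\cap J$, and let $\bar a$ be the average of the $a_v$. Since $\operatorname{vol}((c_u\times c_v)\setminus P_2)\ge(a_ua_v-1/60)/4$, we have
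$$\bar a^2\le\frac1{50}+\frac1{60}+\frac1n\le\frac1{16}.$$
On $J$, put $f=\frac1n\sum_v\mathbf 1_{c_v}$ and $f_i=\mathbb E[f\mid\xi_i]$. Independence and Bessel's inequality give $\sum_i\operatorname{Var}f_i\le1$. Since $\mathbb Ef_i=\bar a\le1/4$, Chebyshev's inequality gives $\sum_i\mathbb P(f_i>1/2)\le16$.

For $j\le n$ and $D\ge1$, define a probability measure $\mu$ on $P_n$ as follows. Choose $i\in[D]$, then $z\in[q_i]$ and a $j$-set $S\subseteq[n]$, all uniformly. Sample the coordinates independently, uniformly from $\{\xi_i=z\}$ on $S$ and uniformly from $[0,1/2]$ elsewhere. The density of $\mu$ is at most $2^nq_D^j$.

By Maclaurin's inequality, the average over $S$ of $\prod_{v\in S}\mathbb P(c_v\cap J\mid\xi_i=z)$ is at most the value of $f_i^j$ on $\{\xi_i=z\}$. Hence
$$\mu(c)\le\frac1D\sum_{i\le D}\mathbb Ef_i^j\le2^{-j}+\frac{16}D.\tag{4}$$

For (a), take $j=n$. A finite cover up to a null set satisfies $|\mathcal C|(2^{-n}+16/D)\ge1$ for every $D$. Let $D\to\infty$.

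For (b), take $j=\lfloor\sqrt{Ln}/4\rfloor$ and $D=2^j$. For large $n$, the density of $\mu$ is at most $2^n(100\cdot4^j)^j\le\exp(Ln)/2$. Thus the uncovered set has $\mu^{\otimes t}$-measure at most $1/2$. By Markov's inequality, each box satisfies the hypothesis of (4) in at least half of the blocks. Its measure is therefore at most $(17\cdot2^{-j})^{t/2}$. It follows that
$$|\mathcal C|\ge\tfrac12(2^j/17)^{t/2}\ge\exp(c_0t\sqrt{Ln})=\exp(c_0\sqrt{L\tau}\,m).\qquad∎$$

## 5. The volume formula

### Proof of Theorem 4

Put $y_n=-|V_n|^{-1}\log\operatorname{vol}P_n$, so that $y_n\le\pi_n$. It suffices to show that $\liminf_n y_n\ge\pi_N$ for every large $N$. Indeed, then $\liminf y_n\ge\limsup\pi_n$, and both sequences converge to the same limit.

Fix a large $N$ with $\pi_N>0$, put $r=|V_N|$, and let $0<y<\pi_N$. We claim that there is an $\eta>0$ such that every box $a\subseteq[0,1]^{V_N}$ with $\operatorname{vol}a\ge\exp(-ry)$ has $\operatorname{vol}(a\setminus P_N)\ge\eta$.

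If not, take such boxes with $\operatorname{vol}(a\setminus P_N)\to0$. Pass to a subsequence along which the indicators of their sides converge weakly in $L^2$, to functions $0\le f_i\le1$. The tensor products also converge weakly. So $\bigotimes_if_i$ vanishes almost everywhere outside $P_N$, and $\prod_i\int f_i\ge\exp(-ry)$. The box $\prod_i\{f_i>0\}$ then contradicts $y<\pi_N$.

Fix $\varepsilon\in(0,1/2]$. Apply Theorem 1 with $L=y+1$, the sets (3), and the weights supplied by packability, increasing $\tau$ to $1/m$ if necessary. We obtain $\exp(o(m))$ boxes. For each of them, the edges with $\operatorname{vol}c_e\ge\exp(-ry)$ have total weight at most $\varepsilon/\eta$. Since $\deg(v)\le r/m$,
$$-\log\operatorname{vol}c\ge\frac mr\sum_e\nu(e)(-\log\operatorname{vol}c_e)\ge my\,(1-\varepsilon/\eta-o(1)).$$
Adding the volumes of the boxes and of the uncovered set gives $\liminf y_n\ge y(1-\varepsilon/\eta)$. Let $\varepsilon\to0$ and then $y\to\pi_N$.

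For a good homogeneous ssee, the proof of Corollary 2 with $\kappa=r$ has no heavy vertices. It therefore supplies the weights required for packability.

For progressions, put $D=\lfloor\sqrt n\rfloor$. Give weight $1/(nD)$ to each set $\{a+d,\dots,a+Nd\}$ with $1\le d\le D$ and $0\le a\le n-ND$. The total mass is $1-o(1)$, degrees are at most $N/n$, and pair degrees are at most $N^2/(nD)$. So this ssee is packable. ∎

### Almost homogeneity is not enough

Let $V_n=A_n\sqcup B_n$ with $|A_n|=|B_n|=4^n$. For $N<n$, take all injections that send $A_N$ and exactly half of $B_N$ into $A_n$, and the other half of $B_N$ into $B_n$. For $N=n$, take the identity.

Every degree is between $1/2$ and $3/2$ times the average. Two random images share at least two points with probability $O_N(|V_n|^{-2})$, and the ssee is good.

Let $P_n$ require $x_v\le1/2$ on all of $A_n$ and on at least half of $B_n$. This property is hereditary, and $2^{-|A_n|-1}\le\operatorname{vol}P_n\le2^{-|A_n|}$. Hence $y_n\to\frac12\log2$.

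On the other hand, take a box of positive volume that lies in $P_n$ up to a null set. All its $A_n$-sides and at least half of its $B_n$-sides lie in $[0,1/2]$ up to null sets. Hence $\pi_n=\frac34\log2$, and the volume formula fails.

## 6. Convex bodies

Write $h$ for differential entropy. Let $\mu$ have a log-concave density on $[0,1]$, and let $Q=Q_\mu$ be its quantile function. We take $Q(0)$ and $Q(1)$ to be the endpoints of the support. Note that $h(\mu)\le0$.

**Lemma 8.** For $0\le\sigma,\sigma'\le1/4$,
$$h(\mu)\le\log\big(Q(1-\sigma')-Q(\sigma)\big)+3(\sigma+\sigma').$$

*Proof.* Let $f$ be the density, and put $G=f\circ Q$ on $(0,1)$. Then $Q'=1/G$ and $h(\mu)=-\int_0^1\log G$. The function $G$ is concave, because $G'=(\log f)'\circ Q$ is nonincreasing (see also [B]). Thus $G(u)\ge\frac u{u+\sigma}G(u+\sigma)$ for $0<u<\sigma$, and
$$-\int_0^\sigma\log G\le-\int_\sigma^{2\sigma}\log G+2\sigma\log2.$$
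The same argument applies at the other end.

Let $\omega=\mathbf 1_{[\sigma,1-\sigma']}+\mathbf 1_{[\sigma,2\sigma]}+\mathbf 1_{[1-2\sigma',1-\sigma']}$. This is a probability density, and $\int\omega\log\omega=2(\sigma+\sigma')\log2$. By Jensen's inequality,
$$h(\mu)\le\int\omega\log\frac1{G\omega}+4(\sigma+\sigma')\log2\le\log\int_\sigma^{1-\sigma'}Q'+3(\sigma+\sigma').\qquad∎$$

Now let $X$ have a log-concave density supported in a convex body $P\subseteq[0,1]^V$. The conditional law of one coordinate given any set of other coordinates is log-concave. For a $p$-random set $T$ independent of $X$, put
$$g(p)=\frac1m\sum_v\mathbb E_T\,h(X_v\mid X_{T\setminus v}).$$
The function $g$ is finite, nonpositive and nonincreasing. Ordering $V$ by independent uniform labels in $[0,1]$ and applying the chain rule gives
$$h(X)=m\int_0^1g(p)\,dp.\tag{5}$$

For $v\in e$, let $\mu_{v,e}$ be the law of $X_v$ given $(T\setminus e,X_{T\setminus e})$. Let $\sigma_e$ be the infimum of the $\sigma\in(0,1/4]$ for which
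$$\prod_{v\in e}\big[Q_{\mu_{v,e}}(\sigma),\,Q_{\mu_{v,e}}(1-\sigma)\big]\subseteq P_e.\tag{6}$$
Set $\sigma_e=1/4$ if there is no such $\sigma$.

**Proposition 9.** If $\nu$ is a $(\kappa,\tau)$-spread $r$-weight and $p,q\in(0,1/2]$, then
$$\sum_e\nu(e)\,\mathbb E\sigma_e\le C_r\kappa\big(\tau/q+g(p)-g(p+q)\big).$$

*Proof.* Condition on $(T,X_T)$. For $v\notin T$, let $\mu_v$ be the conditional law of $X_v$, with quantile function $Q_v$. Let $T'$ be an independent $q$-random set, and let $\mu'_v$ be the law of $X_v$ after also conditioning on $(T',X_{T'\setminus v})$.

Let $\mathcal S$ be the set of integer powers of $2$ in $[\tau/q,1/16]$. For $s\in\mathcal S$ and $v\notin T$, put
$$W_{v,s}=Q_v((s,2s])\cup Q_v([1-2s,1-s)).$$
Let $\lambda_v$ be $\mu_v$ conditioned on $W_{v,s}$, so that $s\lambda_v=\frac12\mu_v|_{W_{v,s}}$. For $v\in T$, put $\lambda_v=0$.

Suppose that $e\cap T=\emptyset$ and $\sigma_e>2s$. Then the box (6) with $\sigma=2s$ has a point $y\notin P_e$. Choose a linear functional that is larger at $y$ than anywhere on $P_e$. For each $v\in e$, take the upper piece of $W_{v,s}$ if the coefficient of $v$ is nonnegative, and the lower piece otherwise. The product of these pieces misses $P_e$. Hence $\lambda_e([0,1]^e\setminus P_e)\ge2^{-r}$, and Lemma 7 gives
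$$\sum_{e\cap T=\emptyset}\nu(e)\,s\mathbf 1_{\sigma_e>2s}\le\frac{2^r\gamma\kappa}m\sum_{v\notin T}\mathbb E\big[(\tfrac12\mu_v-\mu'_v)_+(W_{v,s})\ \big|\ T,X_T\big].\tag{7}$$

We sum (7) over $s\in\mathcal S$. On the left, considering the largest power of two $s$ with $2s<\sigma_e$ shows that
$$\sigma_e\le4\tau/q+4\sum_{s\in\mathcal S}s\mathbf 1_{\sigma_e>2s}.$$
On the right, the sets $W_{v,s}$ are disjoint for different $s$. Moreover, $(\frac12-u)_+\le u\log u-u+1$ for $u\ge0$, so
$$\|(\tfrac12\mu_v-\mu'_v)_+\|\le D_{\mathrm{KL}}(\mu'_v\,\|\,\mu_v).$$
For fixed $T,T'$ and $v\notin T$, the mean of this divergence is
$$h(X_v\mid X_{T\setminus v})-h(X_v\mid X_{(T\cup T')\setminus v}).$$
This difference is also nonnegative for $v\in T$. The set $T\cup T'$ is $p'$-random with $p'\le p+q$. So the expectation of the summed right side of (7) is at most $2^r\gamma\kappa\,(g(p)-g(p+q))$.

Finally, $\sigma_e$ is independent of the event $e\cap T=\emptyset$, which has probability at least $2^{-r}$. The proposition follows. ∎

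**Lemma 10.** Let $D\ge1$, and let $u:[0,1]\to(-\infty,D]$ be nonincreasing. Suppose that
$$u(p)\le D\big(\tau/q+u(p)-u(p+q)\big)\qquad\text{for all }p,q\in(0,1/2].$$
Then $u(p)\le8D^2\tau/p$ on $(0,1]$, and $\int_0^1u\le8D^2\tau(1+\log(1/\tau))$.

*Proof.* The hypothesis says that $u(p+q)\le(1-1/D)u(p)+\tau/q$. For $p\le1/2$, put $p_j=p(1-\frac1{2D})^j$. Then
$$u(p_j)\le(1-1/D)u(p_{j+1})+2D\tau/p_j.$$
Iterating, and using $u\le D$, gives
$$u(p)\le\frac{2D\tau}p\sum_{j\ge0}\Big(\frac{2D-2}{2D-1}\Big)^j\le\frac{4D^2\tau}p.$$
Monotonicity handles $p>1/2$. For the integral, use $u\le D$ on $[0,\tau]$ and the pointwise bound on $[\tau,1]$. ∎

### Proof of Theorem 5

Let $X$ be uniform on $P$, and put $\Lambda=\log(3/\beta)\ge1$. For $\nu(e)>0$ we have
$$\frac1r\sum_{v\in e}h(\mu_{v,e})\le\log\beta+6\Lambda\sigma_e.$$
If $\sigma_e<1/4$, this follows from Lemma 8 and (6) on letting $\sigma\downarrow\sigma_e$. If $\sigma_e=1/4$, the right side is nonnegative.

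Conditioning reduces entropy, and $\deg(v)=r/m$. Therefore
$$g(p)\le\sum_e\nu(e)\,\frac1r\sum_{v\in e}\mathbb Eh(\mu_{v,e})\le\log\beta+6\Lambda\sum_e\nu(e)\,\mathbb E\sigma_e.$$
By Proposition 9, Lemma 10 applies to $u=g-\log\beta$ with $D=C_r\kappa\Lambda$. The bound follows from (5), since $h(X)=\log\operatorname{vol}P$.

For sharpness, split $V$ into blocks of size $n\ge r$, and require $|x_u-x_v|\le1/2$ within each block. The uniform weight on $r$-sets inside blocks is $(r,r/n)$-spread. Any two sides of a nonempty box in $P_e$ have total length at most $1$, so we may take $\beta=1/2$. The range of $n$ independent uniform points is at most $1/2$ with probability $(n+1)2^{-n}$. Thus
$$\operatorname{vol}P=2^{-m}\exp\big(m\log(n+1)/n\big).\qquad∎$$

## 7. Proof of Theorem 6

Constants in this section depend only on the rules. If $\alpha=\infty$, the one-edge rules confine every coordinate to an interval of length $\ell$, so $R_n=0$ for large $n$. Assume from now on that $\alpha<\infty$.

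### Lower bound

Choose an interval $I$ of length $\ell$ obeying all rules. By maximality of $\alpha$, some interval $I'$ of length $\ell'>\ell$ obeys all rules with $\alpha(F)>\alpha$. Let $\eta>0$ be a small constant, and put $\delta=\eta n^{-\alpha}$. Sample all coordinates independently and uniformly from $I_\delta=(1-\delta)I+\delta I'$.

Rules with $\alpha(F)>\alpha$ always hold. For any other rule, the maximum of its left side over $I_\delta^F$ is at most $z+O(\delta)$. So in a violated copy, every coordinate is within $C\delta$ of an endpoint of $I_\delta$. Call coordinates this close to an endpoint *marked*. They are marked independently, with probability $O(\delta)$.

For each rule with $\alpha(F)\le\alpha$, choose $F'\subseteq F$ with $|F'|\ge2$ and $|V(F')|\le k+\alpha(|F'|-1)$. The expected number of fully marked copies of $F'$ is
$$O\big(n^{|V(F')|}\delta^{|F'|}\big)=O(\eta^2n^{k-\alpha}).$$
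By Harris's inequality, with probability at least $\exp(-O(\eta^2n^{k-\alpha}))$ there is no such copy for any rule. In that event the sample lies in $P_n$. Hence
$$R_n\ge\binom nk\log\Big(1+\delta\,\frac{\ell'-\ell}\ell\Big)-O(\eta^2n^{k-\alpha})=\Omega(n^{k-\alpha}),$$
provided $\eta$ is small enough.

### Upper bound

For a measure $\mu$ with a log-concave density on $[0,1]$, define
$$a(\mu)=\max_{t\in[0,1]}\big(t-8\mu([0,t])\big),\qquad b(\mu)=\min_{t\in[0,1]}\big(t+8\mu([t,1])\big).$$
Both lie in $[0,1]$. The functional $a$ is convex in $\mu$, and $b$ is concave. By definition,
$$a(\mu)\ge Q(\sigma)-8\sigma,\qquad b(\mu)\le Q(1-\sigma)+8\sigma.\tag{8}$$
We also have
$$\exp h(\mu)\le b(\mu)-a(\mu).\tag{9}$$
To see this, take $t,t'\in[0,1]$ and put $\sigma=\mu([0,t])$ and $\sigma'=\mu([t',1])$. If $\sigma+\sigma'\ge1/4$, then $t'-t+8(\sigma+\sigma')\ge1\ge\exp h(\mu)$. Otherwise Lemma 8 gives $t'-t\ge\exp h(\mu)-3(\sigma+\sigma')$.

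Let $j$ be large, and let $X$ have any log-concave density supported in $P_j$. We claim that its function $g$ satisfies
$$g(p)\le\log\ell+Cj^{-\alpha}/p\qquad(0<p\le1).\tag{10}$$

Put $\tau=j^{-\alpha}$. Fix $p,q\in(0,1/2]$, and write $\Delta=\tau/q+g(p)-g(p+q)$. For a $p$-random set $T$, let $\hat\mu_v$ be the law of $X_v$ given $(T,X_{T\setminus v})$. Let $\bar a$ and $\bar b$ be the averages over $v$ of $\mathbb Ea(\hat\mu_v)$ and $\mathbb Eb(\hat\mu_v)$. By (9) and Jensen's inequality,
$$0\le\bar a\le\bar b\le1,\qquad g(p)\le\log(\bar b-\bar a).$$

Consider a rule with $\alpha(F)\ge\alpha$. Let $\phi:V(F)\to[j]$ be a uniform injection, and let $\nu$ be the law of the edge set $e=\phi(F)$. A nonempty set $S$ of edges with $\deg(S)>0$ spans at least $k+\alpha(|S|-1)$ vertices. So $\deg(S)=O(j^{-k}\tau^{|S|-1})$, and $\nu$ is $(O(1),\tau)$-spread.

By (6) and (8),
$$\sum_{w_f>0}w_f\,b(\mu_{\phi(f),e})+\sum_{w_f<0}w_f\,a(\mu_{\phi(f),e})\le z+C\sigma_e.$$
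When $\sigma_e=1/4$, this holds because the left side is bounded.

The measure $\mu_{v,e}$ is a conditional expectation of $\hat\mu_v$. Concavity and convexity therefore give
$$\mathbb Eb(\hat\mu_v)\le\mathbb Eb(\mu_{v,e}),\qquad\mathbb Ea(\hat\mu_v)\ge\mathbb Ea(\mu_{v,e}).$$
Each $\phi(f)$ is a uniformly random coordinate. Taking expectations and applying Proposition 9, we obtain
$$w^+\bar b-w^-\bar a\le z+C\Delta.$$

Thus $(\bar a,\bar b)$ satisfies the linear program defining $\ell(\alpha)=\ell$, with right sides relaxed by $C\Delta$. A fixed optimal dual solution gives $\bar b-\bar a\le\ell+C'\Delta$. Hence $g(p)-\log\ell\le C'\Delta/\ell$, and Lemma 10 proves (10).

Now let $X$ be uniform on $P_n$. Apply (10) with $j=n$ for $p\ge n^{-\alpha}$, and use $g\le0$ for smaller $p$. By (5), $R_n=O(n^{k-\alpha}\log n)$.

To remove the logarithm when $\alpha<1$, reveal the coordinates in colexicographic order. Let $f$ be a $k$-set with least element $i$. The set $[i-1]\cup f$ has $j=i+k-1$ elements, and all its other $k$-subsets precede $f$.

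The marginal of $X$ on the $k$-subsets of $[i-1]\cup f$ is log-concave and is supported in a copy of $P_j$. It is also invariant under permutations of these $j$ vertices. For this marginal, $g(1)$ is therefore the entropy of $X_f$ given all its other coordinates. By (10),
$$h(X_f\mid\text{earlier coordinates})\le\log\ell+Ci^{-\alpha}.$$
For bounded $i$ this holds trivially after increasing $C$.

At most $n^{k-1}$ sets $f$ have least element $i$. The chain rule now gives
$$R_n\le Cn^{k-1}\sum_{i\le n}i^{-\alpha}=O(n^{k-\alpha}).\qquad∎$$
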